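# The second variation of the Bergman kernel on weakly pseudoconvex families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu Wang's second variation formula for the Bergman kernel assumes that the kernel is regular in the parameter and at the boundary. We prove an exact formula, with no such assumption, for every smoothly bounded pseudoconvex family in a Stein manifold. Worm domains show that Wang's assumptions can fail and that the integrability exponents we obtain are optimal. We also show that a family with Bergman complete fibres is flat only if it is a product, with no boundary regularity at all.

## 1. Introduction

### 1.1. Setting

Let $X$ be a Stein manifold of dimension $n+1$ with a Kähler metric $\omega$. Let $t:X\to\Delta$ be a holomorphic submersion onto the unit disc, with fibres $X_t$. Let $L$ be a holomorphic line bundle on $X$ with a smooth metric $e^{-\phi}$, where $i\partial\bar\partial\phi\ge0$.

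A *pseudoconvex family* is a Stein open set $D\subset X$ such that $t:\overline D\to\Delta$ is proper and the fibres $D_t=D\cap X_t$ are nonempty and connected. It is *smooth* if $D=\{\rho<0\}$, where $\rho\in C^\infty(X)$ and $d(\rho|_{X_t})\neq0$ on $\{\rho=0\}$. The Levi form may degenerate arbitrarily.

A *chart* is a product coordinate neighbourhood with coordinates $(z^0,z)=(t,z^1,\dots,z^n)$, together with a holomorphic frame of $L$. Repeated indices are summed, with $0\le a,b\le n$ and $1\le j,l\le n$.

Put $E=K_X\otimes L$, so that $E|_{X_t}\cong K_{X_t}\otimes L$. For sections $f,g$ of $E$, the measure $f\bar g\,e^{-\phi}d\lambda$ is independent of the chart, both on $D$ and on $D_t$. In such integrals we omit $e^{-\phi}d\lambda$. Let $A_t$ be the Bergman space of $L^2$ holomorphic sections on $D_t$, with kernel $K^t$.

A *functional* $\xi$ over a disc $U\subset\Delta$ is a finite linear combination of maps $f\mapsto\partial_z^\alpha f(t,w)$, taken in charts of $D$ over $U$. Define the section $k=k^\xi$ and the function $F$ by
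$$k|_{D_t}\in A_t,\qquad \xi(f)=\langle f,k\rangle_t\quad(f\in A_t),\qquad F(t)=\|k\|_t^2 .$$
For evaluation at $w$ we get $k^w=K^t(\cdot,w)$ and $F=K^t(w,w)$. We write $\dot k=\partial k/\partial\bar t$, in the sense of distributions.

### 1.2. Previous results

Berndtsson [B1], following Maitani and Yamaguchi [MY], proved that $\log K^t(w,w)$ is plurisubharmonic. The main theorem of Wang [W1, Theorem 1.4] computes $K^t_{t\bar t}$. It assumes that $K^t$ depends smoothly on $t$, that several of its Lie derivatives are square integrable, and that one may differentiate under the fibre integral.

Using Hamilton's theory [Ha], Wang then obtained the formula for strongly pseudoconvex fibres [W2, W3]. In that setting he also proved a flatness criterion for triviality [W3].

Upadrashta [U1] gave a curvature formula for smooth sections of the field of Bergman spaces over smoothly bounded pseudoconvex fibres. He recently proved that $K^t$ is smooth in $t$ when the $\bar\partial$-Neumann problems satisfy a uniform compactness estimate [U2]. Without an estimate of this kind, the best regularity result I know is Chen's Hölder continuity [C1].

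### 1.3. New results

A *field* $W=W^a\partial_a$ is a section of $T^{1,0}X\otimes E$. It is *vertical* if $W^0=dt(W)$ vanishes. Write $\bar\partial_z$ for $\bar\partial$ along the fibres, and put
$$H_f(W,Z)=f_{a\bar b}W^a\overline{Z^b},\qquad S(W,Z)=W^a_{\bar b}\,\overline{Z^b_{\bar a}},\qquad \operatorname{div}W=\partial_aW^a-\phi_aW^a .$$
The versions $S_z$ and $\operatorname{div}_z$ use only the indices $1,\dots,n$.

Suppose $D$ is smooth. A field $W$ along $D_t$ is *admissible* if $W^0$ is holomorphic and
$$N_t(W):=\|W\|_t^2+\|\bar\partial_zW\|_t^2+\|W\rho/\rho\|_t^2<\infty .$$
The last term expresses tangency to $\partial D$. We shall show that
$$B_t(W)=\lim_{\varepsilon\to0}\frac1\varepsilon\int_{D_t\cap\{\rho>-\varepsilon\}}H_\rho(W,W)$$
exists in $[0,\infty]$. If $W$ is smooth up to the boundary, this is the integral of the Levi form against $e^{-\phi}d\sigma/|\nabla\rho|$ on $\partial D_t$. Define
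$$\mathcal E_t(W)=\int_{D_t}\big(|\bar\partial_zW|^2+H_\phi(W,W)\big)+B_t(W).$$
Define $I_t(W)$ in the same way, with $S_z(W,W)$ in place of $|\bar\partial_zW|^2$. We use the same letters for the associated sesquilinear forms.

**Theorem A.** *Let $D$ be any smooth pseudoconvex family, and let $\xi$ be a functional over $U$.*

*(a) We have $\|\dot k\|_t\in L^2_{\rm loc}(U)$ and $F\in W^{1,2}_{\rm loc}(U)$. The distribution $F_{t\bar t}$ belongs to $L^1_{\rm loc}(U)$.*

*(b) For almost every $t$, the energy $\mathcal E_t$ has a unique minimizer $W^\xi$ among admissible fields with $W^0=k$, and*
$$F_{t\bar t}=\|\dot k\|_t^2+\mathcal E_t(W^\xi).$$
*The minimizer is linear in $k$, so for the full kernel*
$$K^t_{t\bar t}(z,w)=\langle\dot k^w,\dot k^z\rangle_t+\mathcal E_t(W^w,W^z).$$

*(c) For almost every $t$, and every admissible $Z$ with $Z^0=k$ and $B_t(Z)<\infty$,*
$$\mathcal E_t(W^\xi)=I_t(Z)-\|q\|_t^2,$$
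*where $q$ is the $L^2$-minimal solution of $q_{\bar l}=\operatorname{div}_z(Z_{\bar l})-\phi_{a\bar l}Z^a$.*

If $Z=kV$, with $V$ a smooth lift of $\partial/\partial t$ tangent to $\partial D$, then (c) is Wang's formula with its commutator term evaluated as in [W1, Lemmas 2.1 and 2.2]. Part (a) also shows that the Riesz measure of $t\mapsto\log K^t(w,w)$ has no singular part.

Theorem A cannot be proved by verifying Wang's hypotheses.

**Theorem B.** *For every $\alpha>0$ there are a smooth pseudoconvex family $D\subset\Delta\times\mathbb C^2$, with $\phi=0$, and a point $P\in D_0$ such that $F(t)=K^t(P,P)$ satisfies*
$$\limsup_{t\to0}|t|^{-\alpha}\big(F(t)-F(0)\big)=\infty .$$
*Consequently, in Theorem A one cannot replace $W^{1,2}$ by $W^{1,p}$ for any $p>2$, or $L^1$ by $L^p$ for any $p>1$. If only the fibres are assumed pseudoconvex, $F_{t\bar t}$ need not be a measure.*

Thus pseudoconvexity of the total space, which [W3] does not need for strongly pseudoconvex fibres, cannot be dropped here.

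**Theorem C.** *Let $D$ be any pseudoconvex family, with no boundary regularity. Suppose the Bergman metric $i\partial_z\bar\partial_z\log K^t(z,z)$ of every fibre is complete. The following are equivalent.*

1. *In every chart of some atlas, and for every $w$, we have $K^t_{t\bar t}(w,w)=\|\dot k^w\|_t^2$ as distributions in $t$.*
2. *The triple $(D,L,\phi)$ is isomorphic over $\Delta$ to the product of $\Delta$ with its restriction to $D_0$.*

For trivial $L$ and $\phi=0$, completeness holds for all hyperconvex fibres [C2]. Theorem C therefore extends the kernel criterion of [W1, Theorem 1.8] to nonsmooth families in all dimensions. Completeness cannot simply be omitted: $\Delta^2\setminus\{z=t/2\}$ satisfies (1) and is not a product.

**Method and credit.** We construct the minimizing field directly on the total space, as an adiabatic limit. This needs no boundary regularity for the $\bar\partial$-Neumann problem. Our fields correspond to Berndtsson's representatives with primitive $\bar\partial$ [B2]. The minimum in (b) is a complex analogue of a formula of Ball, Barthe and Naor [BBN]. Deducing positivity of direct images from $L^2$ estimates on the total space is an idea found in [DNWZ].

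## 2. Preliminaries

The operator $-\operatorname{div}$ is the formal adjoint of $\bar\partial$, in the sense that $\int W^a\overline{f_{\bar a}}=-\int\operatorname{div}W\,\bar f$. In a chart,
$$(\operatorname{div}W)_{\bar b}=\operatorname{div}(W_{\bar b})-\phi_{a\bar b}W^a .$$
So for smooth fields $W,Z$, with $Z$ compactly supported,
$$\int\operatorname{div}W\,\overline{\operatorname{div}Z}=\int\big(S(W,Z)+H_\phi(W,Z)\big).\tag{2.1}$$
Take $Z=\tau W$ with $\tau$ real, and use $W^a_{\bar b}\tau_a=(W\tau)_{\bar b}-\tau_{a\bar b}W^a$. One more integration by parts gives the twisted Bochner identity (compare [B3])
$$\int\Big(\tau|\operatorname{div}W|^2+2\operatorname{Re}\big(W\tau\,\overline{\operatorname{div}W}\big)+H_\tau(W,W)\Big)=\int\tau\big(S(W,W)+H_\phi(W,W)\big).\tag{2.2}$$
It holds for $W\in W^{1,2}_{\rm loc}$ whenever $\tau$ or $W$ has compact support. Both identities also hold for vertical fields on a single fibre.

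For any pseudoconvex family, $F$ is locally bounded by Cauchy's estimates. It is upper semicontinuous by Montel's theorem and Fatou's lemma. By polarization, $k(t,z)=\langle k,k^z\rangle_t$ is measurable. Hence $k$ is square integrable over compact subsets of $U$, and $\bar\partial_zk=0$.

Fix a smooth strictly plurisubharmonic function $\psi$ on $X$.

## 3. Construction of the field

In this section $D$ is any pseudoconvex family. Let $\chi\in C_c^\infty(U)$ be real. Replace $D$ by its part over a disc $U_1\Subset U$ containing $\operatorname{supp}\chi$, so that $D\Subset X$.

**Proposition 3.1.** *There is a field $W\in L^2(D)$ with $W^0=\chi k$ and the following properties.*

1. *If $f,\bar\partial f\in L^2(D)$, then $\int_DW^a\overline{f_{\bar a}}=-\int_D\chi_tk\bar f$. In particular $\operatorname{div}W=\chi_tk$.*
2. *$\|(\chi k)_{\bar t}\|^2+\|\bar\partial_zW\|^2\le\|\chi_tk\|^2$.*
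3. *The matrix $(W^j_{\bar l})$ is symmetric in orthonormal frames of the fibre. Hence $S_z(W,Z)=\langle\bar\partial_zW,\bar\partial_zZ\rangle$ whenever $\bar\partial_zZ^0=0$.*

*Proof.* **Approximate fields.** Choose a complete Kähler metric $\omega'$ on $D$, and put
$$\omega_\varepsilon=\omega+\varepsilon\omega'+\varepsilon^{-1}i\,dt\wedge d\bar t .$$
Let $T$ be the maximal operator $\bar\partial$ on $L^2(D,E)$, with values in the forms that are $L^2$ for $\omega_\varepsilon$.

The section $v=\chi_tk$ is orthogonal to $\ker T$. Indeed, for holomorphic $f$ we have $\int_Dv\bar f=\int\chi_t\,\overline{\xi(f)}\,d\lambda(t)=0$. Hence there is $\gamma\in\operatorname{Dom}T^*$ with $\|T^*\gamma+v\|\le\varepsilon$. We may take $\gamma\perp\ker T^*$, and then $\bar\partial\gamma=0$.

Define $W_\varepsilon$ by $\gamma_{\bar b}=g_{a\bar b}W_\varepsilon^a$, where $g$ is the matrix of $\omega_\varepsilon$. Then $v_\varepsilon:=\operatorname{div}W_\varepsilon=-T^*\gamma$ tends to $v$. Interior ellipticity gives $W_\varepsilon\in W^{1,2}_{\rm loc}$. Since $\omega_\varepsilon$ is Kähler, $\bar\partial\gamma=0$ says that
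$$g_{a\bar b}(W_\varepsilon^a)_{\bar c}=g_{a\bar c}(W_\varepsilon^a)_{\bar b}\qquad(0\le b,c\le n).\tag{3.1}$$

**Uniform estimates.** By completeness there are exhausting cutoffs $\vartheta$ with $\sup|d\vartheta|_\varepsilon\to0$. By (3.1),
$$S(\vartheta W_\varepsilon,\vartheta W_\varepsilon)=|\bar\partial(\vartheta W_\varepsilon)|_\varepsilon^2-|\bar\partial\vartheta\wedge\gamma|_\varepsilon^2 .$$
Apply (2.2) to $\vartheta W_\varepsilon$, drop $H_\phi\ge 0$, and pass to the limit. For $\tau>0$ smooth near $\overline D$ we get
$$\int\Big(\tau|\bar\partial W_\varepsilon|_\varepsilon^2-H_\tau(W_\varepsilon,W_\varepsilon)\Big)\le\int\Big(\tau|v_\varepsilon|^2+2|W_\varepsilon\tau||v_\varepsilon|\Big).$$
The norm $\|W_\varepsilon\|_\omega$ is finite because $\omega\le\omega_\varepsilon$. Taking $\tau=C-\psi$ and then $\tau=1$ gives
$$\|W_\varepsilon\|_\omega\le C\|v_\varepsilon\|,\qquad\|\bar\partial W_\varepsilon\|_\varepsilon\le\|v_\varepsilon\|,\tag{3.2}$$
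with $C$ independent of $\varepsilon$.

**The limit.** Let $W$ be a weak limit in $L^2(\omega)$ along a sequence $\varepsilon\to0$. Every $f$ as in (1) lies in $\operatorname{Dom}T$ for all $\varepsilon$, so (1) passes to the limit.

Let $V_\varepsilon$ be the lift of $\partial_t$ that is $\omega_\varepsilon$-orthogonal to the fibres. Let $\pi_\varepsilon$ be the orthogonal projection onto vertical vectors. These objects, and the fibre metrics, depend only on $\omega+\varepsilon\omega'$, so they converge locally uniformly.

Put $u_\varepsilon=W_\varepsilon^0$. Since $|V_\varepsilon|_\varepsilon^2\ge\varepsilon^{-1}$,
$$|\bar\partial W_\varepsilon|_\varepsilon^2\ge|\overline{V_\varepsilon}u_\varepsilon|^2+\varepsilon^{-1}|\bar\partial_zu_\varepsilon|_\varepsilon^2+|\pi_\varepsilon\bar\partial_zW_\varepsilon|_\varepsilon^2 .$$
Thus $u=W^0$ satisfies $\bar\partial_zu=0$. Weak lower semicontinuity on compact sets gives $\|u_{\bar t}\|^2+\|\bar\partial_zW\|^2\le\|v\|^2$. For $b,c\ge1$, equation (3.1) does not involve $\varepsilon^{-1}$, and its limit is (3).

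**Identification of $u$.** Let $h\in L^2(D,E)$ satisfy $\bar\partial_zh=0$. The form $h\,d\bar t$ is $\bar\partial$-closed. Hörmander's theorem with the weight $\phi+\psi$ gives $f\in L^2$ with $\bar\partial f=h\,d\bar t$. Then $f$ is holomorphic on almost every fibre, and $\partial_{\bar t}\,\xi(f)=\xi(h)$. By (1),
$$\int_Du\bar h=-\int\chi_t\,\overline{\xi(f)}\,d\lambda=\int\chi\,\overline{\xi(h)}\,d\lambda=\int_D\chi k\bar h .$$
Taking $h=u-\chi k$ gives $u=\chi k$. ∎

In particular $\dot k|_{D_t}\in A_t$ for almost every $t$, and $\|\dot k\|_t\in L^2_{\rm loc}$. For two functionals we have $\langle k,k'\rangle_t=\xi'(k)$, so
$$\partial_{\bar t}\langle k,k'\rangle_t=\langle\dot k,k'\rangle_t,\qquad\partial_t\langle k,k'\rangle_t=\langle k,\dot k'\rangle_t.\tag{3.3}$$
Hence $F\in W^{1,2}_{\rm loc}$. Expanding (2) and using (3.3) gives
$$\int\chi^2\|\dot k\|_t^2\,d\lambda+\|\bar\partial_zW\|^2\le\int(\chi^2)_{t\bar t}F\,d\lambda.\tag{3.4}$$

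## 4. Analysis on one fibre

In Sections 4 and 5 the family is smooth. Fix a smooth nondecreasing $\theta$ with $\theta=0$ on $(-\infty,\frac12]$ and $\theta=1$ on $[1,\infty)$. Put
$$\tau_\varepsilon=\theta(-\rho/\varepsilon),\qquad\kappa_\varepsilon=\varepsilon^{-1}\theta'(-\rho/\varepsilon),\qquad C_\varepsilon=\{-\varepsilon<\rho<0\}.$$
Since $\theta'^2\le C\theta$,
$$|W\tau_\varepsilon|\le C\tau_\varepsilon^{1/2}1_{C_\varepsilon}|W\rho/\rho|,\qquad H_{\tau_\varepsilon}(W,W)=-\kappa_\varepsilon H_\rho(W,W)+O\big(1_{C_\varepsilon}|W\rho/\rho|^2\big).\tag{4.1}$$

The upper bound in the next lemma is what excludes a singular part of $F_{t\bar t}$.

**Lemma 4.1.** *For admissible $W$, the limit $B_t(W)$ exists in $[0,\infty]$. It is also the limit of $B_{t,\varepsilon}(W)=\int_{D_t}\kappa_\varepsilon H_\rho(W,W)$. For small $\varepsilon$, locally uniformly in $t$,*
$$-CN_t(W)\le B_{t,\varepsilon}(W)\le C\big(B_t(W)+N_t(W)\big).$$

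*Proof.* We use only that $\theta'$ is a bounded probability density on $[0,1]$, so the argument covers both limits. Note that $\kappa_\varepsilon\le C1_{C_\varepsilon}/|\rho|$. Call an error *negligible* if it is bounded by $CN_t(W)$ and tends to $0$ with $\varepsilon$.

The Levi form of $\partial D$ is nonnegative. Extend it from $\ker\partial\rho$ to a smooth nonnegative Hermitian form $Q$ on $T^{1,0}X$ near $\partial D$. Then
$$|H_\rho(W,W)-Q(W,W)|\le C\big(|\rho||W|^2+|W\rho||W|\big).$$
So replacing $H_\rho$ by $Q$ causes a negligible error.

The square root of a smooth nonnegative Hermitian matrix function is locally Lipschitz [SV, Theorem 5.2.3]. Take such square roots in finitely many charts, and multiply by cutoffs whose squares sum to $1$. Near $\partial D_t$ we can then write
$$Q(W,W)e^{-\phi}d\lambda=|g|^2|\nabla\rho|^2dV,\qquad g:D_t\to\mathbb C^m,\qquad\|g\|^2+\|\bar\partial g\|^2\le CN_t(W).$$
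Here $\nabla$ and $dV$ refer to $\omega|_{X_t}$.

On functions, the Kähler Laplacian is a constant multiple of $\bar\partial^*\bar\partial$. The Dirichlet problem therefore gives $g=h+g_0$, with $h$ harmonic, $g_0\in W_0^{1,2}$ and $\|\nabla g_0\|\le C\|\bar\partial g\|$. By Hardy's inequality, $\|g_0/\rho\|^2\le CN_t(W)$. So replacing $g$ by $h$ also causes a negligible error.

By the coarea formula, what remains is $\int\varepsilon^{-1}\theta'(s/\varepsilon)M(s)\,ds$, where
$$M(s)=\int_{\{\rho=-s\}}|h|^2|\nabla\rho|\,d\sigma=\int_{\{\rho<-s\}}\nabla\cdot\big(|h|^2\nabla\rho\big)\,dV .$$
The subharmonic function $|h|^2$ has nonnegative outward flux. Hence
$$M'(s)=-\int_{\{\rho=-s\}}\Big(\partial_\nu|h|^2+|h|^2\,\frac{\nabla\cdot\nabla\rho}{|\nabla\rho|}\Big)d\sigma\le CM(s).$$
So $e^{-Cs}M(s)$ is nonincreasing for small $s$. Thus $M(0+)$ exists in $[0,\infty]$, and $M(s)\le e^{Cs}M(0+)$. The lemma follows, with $B_t(W)=M(0+)$. ∎

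By the parallelogram law, the admissible fields with $B_t<\infty$ form a vector space. On it, polarization gives $B_t(W,Z)=\lim\int\kappa_\varepsilon H_\rho(W,Z)$.

**Lemma 4.2.** *Let $\beta$ be vertical and admissible, with $B_t(\beta)<\infty$.*

1. *$\operatorname{div}_z\beta$ is in $L^2$, is orthogonal to $A_t$, and satisfies $\|\operatorname{div}_z\beta\|_t^2=I_t(\beta)$.*
2. *If $\mathcal E_t(\beta)=0$, then $\beta=0$.*
3. *Let $W$ be admissible with $B_t(W)<\infty$, and suppose that in $D_t$*
$$\operatorname{div}_z(W_{\bar l})=\phi_{a\bar l}W^a\qquad(1\le l\le n).\tag{4.2}$$
*Then $I_t(W,\beta)=0$.*

*Proof.* (1) Since $\bar\partial_z\beta\in L^2$, we have $\beta\in W^{1,2}_{\rm loc}$. Put $d_\varepsilon^2=\int\tau_\varepsilon|\operatorname{div}_z\beta|^2$. By (2.2) on $D_t$ and (4.1),
$$d_\varepsilon^2+o(1)\,d_\varepsilon=I_t(\beta)+o(1).$$
This proves the norm identity. Inserting $\tau_\varepsilon$ and using (4.1) again gives
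$$\int_{D_t}\beta^j\overline{f_{\bar j}}=-\int_{D_t}\operatorname{div}_z\beta\;\bar f\qquad(f,\bar\partial f\in L^2).\tag{4.3}$$
This proves orthogonality to $A_t$.

(2) Here $\beta$ is holomorphic, and $\operatorname{div}_z\beta=0$ by (1). Taking $f=\beta\psi$ in (4.3) gives $\int H_\psi(\beta,\beta)=0$.

(3) Test (4.2) against $\tau_\varepsilon\beta$, and use $W^j_{\bar l}\rho_j=(W\rho)_{\bar l}-\rho_{a\bar l}W^a$. After an integration by parts,
$$0=\int\tau_\varepsilon\big(S_z(W,\beta)+H_\phi(W,\beta)\big)+\int\kappa_\varepsilon H_\rho(W,\beta)+\int W\rho\;\overline{\operatorname{div}_z(\kappa_\varepsilon\beta)} .$$
The first two terms tend to $I_t(W,\beta)$. The last is bounded by
$$C\int_{C_\varepsilon}|W\rho/\rho|\,\big(|\operatorname{div}_z\beta|+|\beta\rho/\rho|\big),$$
which tends to $0$. ∎

## 5. Proof of Theorem A

Take $\chi=1$ near the closure of a disc $U'\Subset U$, and let $W$ be given by Proposition 3.1. Over $U'$ we have $W^0=k$ and $\operatorname{div}W=0$.

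**Step 1: $N_t(W)\in L^1(U')$.** Put $g=W\rho$, so that $g,\bar\partial_zg\in L^2(D)$. Apply Proposition 3.1(1) to $(1-\tau_\varepsilon)f$, where $f$ is a test section on $X$ over $U_1$. It shows that $\kappa_\varepsilon g\to0$ as a distribution. Therefore
$$\bar\partial_z(1_Dg)=\lim\bar\partial_z(\tau_\varepsilon g)=1_D\,\bar\partial_zg .$$
By ellipticity of $\bar\partial$ on the fibres, all first $z$-derivatives of $1_Dg$ are square integrable over $U'$. So $g|_{D_t}\in W^{1,2}_0$ for almost every $t$. Hardy's inequality gives $g/\rho\in L^2$ over $U'$.

**Step 2: the formula.** For real $\tau\in C_c^\infty(D|_{U'})$ we claim that
$$\int_DH_\tau(W,W)=\int_D\tau\big(|\dot k|^2+|\bar\partial_zW|^2+H_\phi(W,W)\big).\tag{5.1}$$
By linearity we may assume that $\tau$ is supported in a chart. Let $W_\delta$ be a mollification of $W$ there. Since $\bar\partial_zW^0_\delta=0$, the mixed terms in $S$ vanish:
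$$S(W_\delta,W_\delta)=|(W_\delta^0)_{\bar t}|^2+S_z(W_\delta,W_\delta).$$
In particular the uncontrolled derivatives $W^j_{\bar t}$ do not occur. Also $\operatorname{div}W_\delta\to0$ in $L^2_{\rm loc}$. So (2.2) and Proposition 3.1(3) give (5.1) in the limit.

Now take $\tau=\eta(t)\tau_\varepsilon$, with $\eta\in C_c^\infty(U')$. By (4.1) and Step 1,
$$\int\eta_{t\bar t}F\,d\lambda=\int\eta\Big(\|\dot k\|_t^2+\int_{D_t}\big(|\bar\partial_zW|^2+H_\phi(W,W)\big)\Big)d\lambda+\lim_{\varepsilon\to0}\int\eta\,B_{t,\varepsilon}(W)\,d\lambda .$$
For $\eta\ge0$, Fatou's lemma and the lower bound of Lemma 4.1 show that $B_t(W)\in L^1_{\rm loc}$. The upper bound then permits dominated convergence. Hence
$$F_{t\bar t}=\|\dot k\|_t^2+\mathcal E_t(W)\in L^1_{\rm loc}(U').$$
Together with Section 3, this proves (a).

**Step 3: minimality.** Apply $\partial/\partial\bar z^l$ to $\operatorname{div}W=0$. Since $W^0_{\bar l}=0$, the result is (4.2). That equation contains no $t$-derivative, so it holds on almost every fibre.

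Fix such a fibre, on which $W$ is also symmetric, admissible and of finite energy. Let $Z$ be admissible with $Z^0=k$ and $B_t(Z)<\infty$, and put $\beta=Z-W$. By symmetry and Lemma 4.2(3), $\mathcal E_t(W,\beta)=I_t(W,\beta)=0$. Therefore
$$\mathcal E_t(Z)=\mathcal E_t(W)+\mathcal E_t(\beta),\qquad I_t(Z)=\mathcal E_t(W)+\|\operatorname{div}_z\beta\|_t^2 .$$
The first identity and Lemma 4.2(2) show that $W$ is the unique minimizer. The orthogonality relations characterizing it are linear, so (b) follows by polarization.

By (4.2), $q=\operatorname{div}_z\beta$ solves the equation in (c). It is the minimal solution by Lemma 4.2(1). The second identity is therefore (c). ∎

**Remark.** Theorem A also holds if only $i\partial\bar\partial\phi\ge-C\,i\,dt\wedge d\bar t$. Construct the field for the weight $\phi+C|t|^2$ and multiply it by $e^{-C|t|^2}$. Sections 4 and 5 use semipositivity only along the fibres.

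## 6. Proof of Theorem B

Following Kiselman [Ki] and Barrett [Ba], we reduce a worm domain to a weighted planar problem. We need slow decay of a single kernel function, which we prove directly.

Write $\zeta=x+iy$, and put
$$\Sigma=\{x<0,\ |y|<1\},\qquad\Sigma_\delta=\{x<-\delta,\ |y|<1-\delta\},\qquad p=-\tfrac12 .$$
Integrals in this section are with respect to Lebesgue measure.

**Lemma 6.1.** *The following holds for all sufficiently small $\delta>0$. Let $\Omega$ be open with $\Sigma_\delta\subset\Omega\subset\Sigma$. Let $m:\Omega\to(0,1]$ be measurable, with $m\ge1-\delta$ on $\Sigma_\delta$. Suppose $k\in L^2(m)$ is holomorphic and $\int f\bar km=f(p)$ for all holomorphic $f\in L^2(m)$. Then $\int e^{-5x}|k|^2m=\infty$.*

*Proof.* Suppose the integral is finite. Extend $km$ by zero to $\Sigma$, and put $N^2=\int e^{-4x}|k|^2m$. We first show that $N\le C$. Constants are independent of $\delta,\Omega,m$. The mean value inequality gives $\int|k|^2m=k(p)\le C$.

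Take $f=e^{-s\zeta}$ and $f=e^{-s\zeta}k$ with $\operatorname{Re}s<0$. The assumed decay allows analytic continuation in $s$, and we obtain
$$\int km\,e^{-s\bar\zeta}=e^{-sp}\quad(\operatorname{Re}s<\tfrac52),\qquad\int e^{-4\zeta}|k|^2m=e^2k(p)>0.\tag{6.1}$$
We have $\cos4y\le\cos2<0$ for $\frac12\le|y|\le1$. The real part of the second identity thus gives
$$N^2\le C\int_{|y|<1/2}e^{-4x}|k|^2m.\tag{6.2}$$

Let $\chi(x)$ be a smooth cutoff, equal to $1$ for $x\le-2$ and to $0$ for $x\ge-1$. For $s=2+i\lambda$ with $|\lambda|\le T$, and $|y|<1-\delta$, put
$$G(s,y)=\int\chi k\,e^{-s\zeta}\,dx .$$
Holomorphy gives $\partial_yG=-i\int\chi'ke^{-s\zeta}dx$. Hence $|G(s,y)-G(s,0)|\le C_T$.

Write $\chi km=\chi k\,1_{\{|y|<1-\delta\}}+R$. By the hypotheses on $m$ and the Cauchy–Schwarz inequality,
$$\int_{-1}^1\|e^{-2x}R(\cdot,y)\|_{L^2(dx)}\,dy\le C\delta^{1/2}N .$$
Since $e^{-s\bar\zeta}=e^{-s\zeta}e^{2isy}$, the first identity in (6.1) yields
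$$\Big|\frac{\sin(2s(1-\delta))}{s}\,G(s,0)+\int R\,e^{-s\bar\zeta}\Big|\le C_T .$$
For small $\delta$ we have $|\sin(2s(1-\delta))|\ge|\sin(4-4\delta)|\ge\frac12$. Plancherel's theorem and Minkowski's inequality now give
$$\|G(2+i\lambda,y)\|_{L^2(|\lambda|\le T)}\le C_T(1+\delta^{1/2}N).$$

The $x$-Fourier transform of $b=\chi ke^{-2x}$ is $e^{isy}G(s,y)$, so this bounds the frequencies $|\lambda|\le T$ of $b$. Cauchy's estimates give $\|\partial_xb\|_{L^2(|y|<1/2)}\le CN$, which bounds the remaining frequencies by $CN/T$. By (6.2),
$$N\le C_T(1+\delta^{1/2}N)+CN/T .$$
Choosing first $T$ large and then $\delta$ small gives $N\le C$.

Suppose now that the lemma fails along a sequence $\delta\to0$. A subsequence of the functions $km$ converges weakly in $L^2(\Sigma)$ to a holomorphic function $k_0$. This function reproduces values at $p$, and $\int e^{-4x}|k_0|^2<\infty$.

So $k_0$ is the Bergman kernel of $\Sigma$ at $p$, a nonzero multiple of the derivative of a Riemann map. The function $e^{\pi\zeta/2}$ maps $\Sigma$ onto a half-disc. Schwarz reflection at $0$ gives $|k_0|\asymp e^{\pi x/2}$ as $x\to-\infty$. Since $\pi<4$, this is a contradiction. ∎

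**The family.** Let $\eta\ge0$ be smooth, even and convex, with $\eta^{-1}(0)=[-\mu,\mu]$ and $\eta(\mu+1)>1$. On $X=\Delta\times\mathbb C\times\mathbb C^*$, with coordinates $(t,z,w)$ and $r=\log|w|^2$, put
$$\rho=|z|^2-2\operatorname{Re}(ze^{-ir})+\eta(r)+|t|^2,\qquad D=\{\rho<0\}.$$
Then $D_0$ is a Diederich–Fornæss worm, and $D$ is of the type studied in [BS].

If $\rho=\rho_z=0$, then $z=e^{ir}$ and $\eta(r)=1-|t|^2>0$. Hence $\partial\rho/\partial r=\eta'(r)\neq0$, so the family is smooth. Locally,
$$e^{2\arg w}\rho=(|z|^2+|t|^2)\,|e^{-i\log w}|^2-2\operatorname{Re}(ze^{-2i\log w})+\eta(r)e^{2\arg w}.$$
This is plurisubharmonic, because $\eta''+\eta\ge0$. So $D$ is pseudoconvex.

**Reduction to the lemma.** On $D_0$ there is a holomorphic branch of $\log z$ with $|\operatorname{Im}\log z-r|<\pi/2$. Put $\ell=\mu+1+\pi/2$ and $\zeta=\ell^{-1}\log(z/2)\in\Sigma$. In the coordinates $(\zeta,w)$, the domain $D_0$ is
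$$|\ell y-r|<\tfrac\pi2,\qquad e^{\ell x}+\tfrac14\eta(r)e^{-\ell x}<\cos(\ell y-r).$$
For fixed $\zeta$, convexity shows that the allowed values of $r$ form an interval. Denote its length by $\pi m(\zeta)$, so that $m\le1$. For $|y|<(\mu-\pi/2)/\ell$ we have $m=\frac2\pi\arccos e^{\ell x}$. Hence Lemma 6.1 applies to $\Omega=\{m>0\}$ when $\mu$ is large. We also take $\mu$ so large that $\alpha\ell>10$.

The holomorphic $2$-forms invariant under rotation of $w$ are the forms $f(\zeta)\,d\zeta\wedge dw/w$. Their squared norm is a constant multiple of $\int|f|^2m$. Let $P$ be the point $\zeta=p$, $w=1$. The orthogonal projection of the form $K^0(\cdot,P)$ onto the invariant forms is then a nonzero multiple of $k(\zeta)\,d\zeta\wedge dw/w$, with $k$ as in the lemma.

We have $D_t\subset D_0\cap\{|z|>|t|^2/2\}$. Using $K^0(\cdot,P)$ as a competitor in the extremal problem on $D_t$ gives, for small $t$,
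$$F(t)-F(0)\ge\int_{D_0\setminus D_t}|K^0(\cdot,P)|^2\ge c\int_{\{4e^{\ell x}\le|t|^2\}}|k|^2m .$$
If the left side were $O(|t|^\alpha)$, then $\int_{\{x<-R\}}|k|^2m=O(e^{-\alpha\ell R/2})$ as $R\to\infty$. Since $\alpha\ell/2>5$, this contradicts Lemma 6.1.

**Consequences.** The function $F$ is radial, nondecreasing in $|t|$ and upper semicontinuous. So it does not agree almost everywhere with a $C^\alpha$ function near $0$. As $\alpha$ is arbitrary, Sobolev embedding and elliptic regularity give the assertions about $W^{1,p}$ and $L^p$.

Finally, take $\alpha=1$ and replace $|t|^2$ by $(\operatorname{Re}t)^2$ in $\rho$. The fibres remain smoothly bounded and pseudoconvex, and the kernel at $P$ becomes $F(\operatorname{Re}t)$. This function of one real variable is not Lipschitz near $0$, so its second derivative is not a measure. ∎

## 7. Proof of Theorem C

For a product, evaluation in any chart is a holomorphic map $t\mapsto\xi_t\in A_0^*$. Then $k$ is an antiholomorphic $A_0$-valued function, which gives (1).

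Assume (1). By (3.4), the distribution-valued Hermitian form
$$\mathcal R(k,k')=\partial_t\partial_{\bar t}\langle k,k'\rangle_t-\langle\dot k,\dot k'\rangle_t$$
is nonnegative. By Cauchy–Schwarz, $\mathcal R(k^\xi,k^w)=0$ for every $\xi$ and every evaluation point $w$ in a chart of the atlas. Also by (3.4), the field $W^w$ of Proposition 3.1 satisfies $\bar\partial_zW^w=0$.

We work over a small disc on which $\chi=1$. Let $w$ run through a countable dense subset of one coordinate ball. Since the fibres are connected, these $k^w$ span a dense subspace of each $A_t$. Global sections of $E$ on $X$ restrict to elements of $A_t$. They separate points and generate all jets, so the $k^w$ have no common zero.

**Step 1: all the fields $W^w$ have the same direction.** Fix $z$ in an arbitrary chart, and put $\Lambda(f)=\langle f,\dot k^z\rangle_t$. Let $h\in\mathcal O(X)$. Apply Proposition 3.1(1) to $W^w$ and $f=\eta(t)\bar hk^z$, with $\eta$ a real test function. Since $W^wh$ is holomorphic on fibres,
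$$\partial_t(hk^w)(t,z)=(W^wh)(t,z)+\Lambda(hk^w).$$
By (3.3), $\partial_tk^w(t,z)=\Lambda(k^w)$. Therefore
$$\Lambda\big((h-h(t,z))k^w\big)=-\big((W^w)^jh_j\big)(t,z).\tag{7.1}$$
By separability, for almost every $t$ this holds for all $h$ and all our $w$.

Let $h^1,\dots,h^m$ be the coordinates of an embedding of $X$, centred at the point $(t,z)$. By (7.1) and density, $\Lambda$ annihilates $J=\sum_{\mu,\nu} h^\mu h^\nu A_t$.

We use Skoda's division theorem [Sk] on the Stein manifold $D_t$ in the following form. If $g=(g_i)$ are bounded holomorphic functions and $\int|f|^2|g|^{-2M}<\infty$, with $M$ sufficiently large, then $f\in\sum g_iA_t$. Thus $J$ contains every $f\in A_t$ vanishing to sufficiently high order at $z$.

The space $J$ also contains $P(h^1,\dots,h^m)s$, where $s$ is a global section that is nonzero at $(t,z)$ and $P$ is a polynomial without terms of degree less than $2$. So $J$ contains every $f\in A_t$ with zero $1$-jet at $z$. Hence there are numbers $c(t,z)$, $v^j(t,z)$ such that
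$$\Lambda(f)=-(cf+v^jf_j)(t,z)\qquad(f\in A_t).\tag{7.2}$$
Put $V=\partial_t+v^j\partial_j$. Equations (7.1) and (3.3) become
$$W^w=k^wV,\qquad Vk^w+ck^w=0.\tag{7.3}$$

**Step 2: $V$ and $c$ are holomorphic.** Work in a chart of the atlas. Let $k_0=k^z,k_1,\dots,k_n$ represent the value and the first derivatives at $z$. Put
$$G_{ab}=\langle k_a,k_b\rangle_t,\qquad d_a=\partial_tG_{a0},\qquad y=(c,v^1,\dots,v^n).$$
The matrices $G$ and $G^{-1}$ are locally bounded, because global sections generate $1$-jets. They are $W^{1,2}_{\rm loc}$ in $t$, locally uniformly in $z$, by (3.3) and (3.4).

We have $d_a=\Lambda(k_a)$. Since $\mathcal R(k_a,k_0)=0$, we also have $\partial_{\bar t}d_a=\Lambda(\dot k_a)$. By (7.2) these identities read
$$d=-Gy\in L^2_{\rm loc},\qquad d_{\bar t}=-G_{\bar t}\,y\in L^1_{\rm loc}.$$
The product rule, justified by mollifying $d$, gives $(G^{-1}d)_{\bar t}=0$.

So $y=-G^{-1}d$ is locally square integrable in $(t,z)$, and $y_{\bar t}=0$. By (7.3), $y$ is holomorphic on almost every fibre. Hence $y$ is holomorphic. The vector field $V$ is determined by (7.2), so it is defined on all of $D$.

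**Step 3: the flow preserves the metric on $L$ and the kernel.** Comparing (7.3) with $\operatorname{div}(k^wV)=0$ gives $c=\partial_jv^j-V\phi$ in every chart. So $V\phi$ is holomorphic. We can therefore choose coordinates with $V=\partial_t$, and then a frame with $\phi_t=0$. Call such a chart *adapted*. In it $v=0$ and $c=0$, so $\dot k^z=0$. Thus $F(t)=K^t(z,z)$ equals a constant $F_*$ almost everywhere.

In fact $F(t_0)=F_*$ for every $t_0$. Upper semicontinuity gives $F(t_0)\ge F_*$. By the optimal extension theorem [GZ], each $f\in A_{t_0}$ extends holomorphically to the part of $D$ over $\{|t-t_0|<\varepsilon\}$, with squared norm at most $\pi\varepsilon^2\|f\|^2_{t_0}$. The mean value inequality gives $|f(t_0,z)|^2\le F_*\|f\|_{t_0}^2$, so $F(t_0)\le F_*$.

A kernel is determined by its diagonal values. Hence $K^t(z,z')$ is independent of $t$ in an adapted chart.

**Step 4: the flow is complete.** We use Calabi's continuation argument [Ca]. Fix an adapted chart $U\times B$ and $t_0\in U$. By Step 3, the assignment $k^z|_{D_{t_0}}\mapsto k^z|_{D_t}$, for $z\in B$, extends to a unitary map $\mathcal U_t:A_{t_0}\to A_t$.

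The maps $\iota_t:D_t\to\mathbb P(A_t)$, $z\mapsto[k^z]$, are injective and antiholomorphic. The local map $\Phi_t:(t_0,z)\mapsto(t,z)$ preserves the Bergman metrics and satisfies $\iota_t\Phi_t=\mathcal U_t\iota_{t_0}$.

A local isometry between complete real-analytic Riemannian manifolds continues along every path [He, Ch. I, §11]. Holomorphy and the relation $\iota_t\Phi_t=\mathcal U_t\iota_{t_0}$ persist under continuation. Since $\iota_t$ is injective, the continuation is single-valued. The same applies to the inverse, so $\Phi_t:D_{t_0}\to D_t$ is biholomorphic.

After embedding $X$ in $\mathbb C^m$, the maps $\Phi_t$ are bounded locally uniformly in $t$. They are holomorphic in $t$ at points of $B$. By the theorems of Vitali and Morera, $\Phi_t(z)$ is jointly holomorphic. By the identity theorem it is the flow of $V$.

These local flows glue over the simply connected base, so $D\cong\Delta\times D_0$. Finally, the transition functions between adapted frames of $L$ are annihilated by $V$, because $V\phi=0$ in each such frame. So the flow lifts to holomorphic isometries of $L$. This proves (2). ∎
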